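\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\pa}{\partial}
\newcommand{\ca}{\mathcal A}
\newcommand{\cg}{\mathcal G}
\newcommand{\cs}{\mathcal S}
\newcommand{\Dp}{\mathcal D'}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Lie}{\mathrm L}
\newcommand{\Lh}{\hat{\mathrm L}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Algebras of generalized tensor fields with optimal commutation properties}
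\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a diffeomorphism invariant Colombeau algebra of tensor fields whose
canonical embedding of distributions commutes with Lie derivatives and, in
addition, with every natural linear differential operator, including
contractions and the exterior derivative. We prove that in no algebra of this
kind can the embedding commute with any further linear differential operator.
On a manifold with a geometric structure, such as a connection or a
semi-Riemannian metric, an embedding commuting with all operators determined by
the structure exists if and only if the structure is formally homogeneous. For
Riemannian metrics and for analytic metrics of any signature this means that
the metric is locally homogeneous.
\end{abstract}

\section{Introduction}

By a theorem of L.\ Schwartz (\cite{Schw}), an embedding of distributions into a
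differential algebra cannot preserve the product of continuous functions.
J.F.\ Colombeau showed that it can preserve the product of smooth functions
(\cite{Col}), and diffeomorphism invariant versions of his algebra were obtained
in \cite{found,vim}. Grosser, Kunzinger, Steinbauer and Vickers extended the
theory to tensor fields. Their main theorem (\cite[Th.\ 8.16]{GKSV}) provides a
tensor algebra with a canonical linear embedding $\io$ of tensor distributions
which is the identity on smooth fields and commutes with all Lie derivatives.
The sheaf property and covariant derivatives were added by Nigsch (\cite{N16})
and by Nigsch and Vickers (\cite{NV}); see also \cite{DN}.

Much of the linear calculus of distributions is lost under these embeddings. In
\cite{NV} the covariant derivative commutes with $\io$ only in the sense of
association, and already the identity $d\io(H)=\io(dH)$ fails for the Heaviside
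function $H$ on $\R$. Indeed, its left hand side does not involve the transport
operators on which the embedding of one-forms depends, while its right hand side
changes by $x\,\io(\delta)\,dx\neq0$ if the transport operator $1$ is replaced by
$1+(y-x)$. Fixing a metric gives embeddings with other good properties, but
reduces the invariance group to the homotheties (\cite{N14}) or isometries. The
second case is that of Dave, H\"ormann and Kunzinger (\cite{DHK}), who regularize
by functions of the Laplacian and so preserve the operators commuting with it.

In this paper we determine how much of the linear calculus can be retained. We
construct a canonical sheaf of algebras which has the properties asserted in
\cite[Th.\ 8.16]{GKSV} and whose embedding commutes with \emph{all} natural linear
differential operators (Theorem \ref{main}). In particular, the de Rham complex
of currents becomes a subcomplex of a natural differential graded algebra. This
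list of operators cannot be enlarged in any algebra, and pullback cannot be
extended from local diffeomorphisms to submersions (Theorem \ref{nogo}).

The construction works for every transitive Lie algebra of vector fields. Thus it
also gives exact commutation with the covariant derivative on locally homogeneous
spaces. We prove a converse for arbitrary smooth geometric structures: an
embedding commuting with all operators built from the structure exists precisely
when the structure is homogeneous to infinite order at each point (Theorem
\ref{char}). For a metric these operators include multiplication by the
curvature. Whether that operator can be omitted from the hypothesis is a question
that we answer only in part (Proposition \ref{partial}).

Two ideas in the construction are borrowed. Viewing generalized functions as
functions of a smoothing operator, with the resulting formula for the Lie
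derivative, is due to Nigsch (\cite{N16,DN}). Smoothing by averaging over
diffeomorphisms is due to de Rham (\cite[\S15]{dR}).

Section \ref{notation} fixes notation and lists the requirements on an algebra.
Section \ref{secnogo} contains the impossibility results. After a preview in
Section \ref{preview}, the construction is carried out in Sections \ref{kin} and
\ref{dyn}, divided into kinematics and dynamics as in \cite{GKSV}. Association is
discussed in Section \ref{ass} and geometric structures in Section \ref{geom}.
One existence proof is deferred to the appendix.

\section{Notation}\label{notation}

Throughout, $M$ is a smooth second countable Hausdorff manifold of dimension
$n\ge1$, not necessarily orientable. The letters $E,F$ denote \emph{natural
bundles}, by which we mean vector bundles associated with a higher order frame
bundle by a rational representation of the group $G^k_n$ of invertible $k$-jets
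at $0\in\R^n$. The main examples are the tensor bundles $T^r_s$ and the bundles
$\Lambda^k$ of forms. We write $\Gamma(E)$ and $\Dp(E)$ for the sheaves of smooth
and distributional sections, and $\fX$ for the sheaf of vector fields.

Differential operators are linear, have smooth coefficients, and may be defined
on an open subset only. The \emph{index operations} are permutation of indices,
contraction, and tensor multiplication by the Kronecker tensor. Let
$\fg\subseteq\fX$ be a sheaf of Lie algebras. It is \emph{transitive} if its local
sections span every tangent space. A differential operator is
\emph{$\fg$-invariant} if it commutes with $\Lie_X$ for all local sections $X$ of
$\fg$, and \emph{natural} if it is $\fX$-invariant. The index operations and $d$
are natural; see \cite[\S34]{KMS} for the classification of natural operators,
which we shall not need.

A net $(u_\eps)_{0<\eps\le1}$ of smooth sections is \emph{moderate} if on each
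compact set each derivative is $O(\eps^{-N})$ for some $N$. It is
\emph{negligible} if all these are $O(\eps^m)$ for all $m$. The quotient is the
special Colombeau sheaf $\cs(E)=\cs\otimes_{\Cinf}\Gamma(E)$ (\cite[Sec.\
3.2]{book}). A moderate net is negligible as soon as the estimates of order zero
hold (\cite[Th.\ 1.2.3]{book}). Convergence of an element of $\cs(E)$ means
convergence of its representatives as $\eps\to0$.

\begin{definition}
A \emph{differential algebra} on $M$ is a sheaf $\ca$ of associative, commutative,
unital $\Cinf$-algebras on which vector fields act as derivations, extending their
action on $\Cinf$, such that $(fX)a=f(Xa)$ and $[X,Y]a=XYa-YXa$. We set
$\ca(E):=\ca\otimes_{\Cinf}\Gamma(E)$.
\end{definition}

Every differential operator $P:E\to F$ acts on $\ca(E)$ by its coordinate
expression, and compositions are respected. Thus the tensor algebra
$\bigoplus\ca(T^r_s)$ carries $d$, all smooth covariant derivatives and the
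operators $\Lie_X$, with their usual rules.

\begin{definition}
An \emph{embedding} is a family of injective $\R$-linear sheaf morphisms
$\io:\Dp(E)\to\ca(E)$ with $\io(t)=t$ for smooth $t$. If $E$ ranges over the tensor
bundles only, we speak of an embedding of tensor distributions. An operator $P$
\emph{commutes} with $\io$ if $P\io(v)=\io(Pv)$ for all local sections $v$.
\end{definition}

As in \cite{N16}, the Lie derivative of the algebra has to be distinguished from
the differential operator $\Lie_X$.

\begin{definition}
A \emph{Lie derivative} along $X$ is a derivation $\Lh_X$ of $\ca$ which extends
the action of $X$ on $\Cinf$ and commutes with $d$. It acts on $\ca(E)$ by
$\Lh_X(a\otimes t)=\Lh_Xa\otimes t+a\otimes\Lie_Xt$. It \emph{commutes} with $\io$
if $\Lh_X\io(v)=\io(\Lie_Xv)$ for all $v$.
\end{definition}

Equivalently, $\Lh_X=\Lie_X+V_X\otimes\mathrm{id}$, where $V_X$ is a
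$\Cinf$-linear derivation of $\ca$ commuting with all vector fields. Hence
\begin{equation}\label{bracket}
[\Lh_X,P]=[\Lie_X,P]\qquad\text{for every differential operator }P.
\end{equation}

\section{No-go results}\label{secnogo}

In this section $\io$ is any embedding into any differential algebra $\ca$. Only
the bundles occurring in the statements are used. We start with a vector valued
form of Schwartz' argument.

\begin{lemma}\label{schwartz}
Let $\kappa\in\Gamma(E)$, and suppose that the operators $u\mapsto u\kappa$ on
scalars and $w\mapsto\kappa\cdot w$ on sections of $E^*$ commute with $\io$. Then
the one-jet of $\kappa$ vanishes at every zero of $\kappa$.
\end{lemma}
\begin{proof}
Otherwise some component $f=\kappa\cdot e$, with $e$ smooth, has $df(p)\ne0$ at a
zero $p$ of $\kappa$. Near $p$ the distribution $w=\mathrm{v.p.}(1/f)\,e$ satisfies
$\kappa\cdot w=1$. Therefore
$\io(\delta_p)=\io(\delta_p)\,\kappa\cdot\io(w)=\io(\delta_p\kappa)\cdot\io(w)=0$,
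contradicting injectivity.
\end{proof}

The next result extends Schwartz' theorem from the product to all bidifferential
operators.

\begin{proposition}\label{bidiff}
In a chart, let $B(f,v)=\sum_{|\alpha|\le k}\pa^\alpha f\,B_\alpha v$, where the
$B_\alpha:E\to F$ are differential operators of order at most $k$. If $B(f,\cdot)$
commutes with $\io$ for every smooth function $f$, then $B=0$.
\end{proposition}
\begin{proof}
Suppose not, and let $\alpha_0$ have maximal length among the $\alpha$ with
$B_\alpha\ne0$. Shrink the chart to a cube centered at $0$ on which some
coefficient of $B_{\alpha_0}$ has no zeros. Write $y$ for the first coordinate,
and call an operator divisible by $y^j$ if all its coefficients are. We have
\begin{equation}\label{BN}
B(y^Nf,\cdot)=\sum_\alpha\pa^\alpha f\,B^N_\alpha,\qquad
B^N_\alpha=\sum_{\beta\ge\alpha}\binom\beta\alpha\pa^{\beta-\alpha}(y^N)\,B_\beta .
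\end{equation}
Inserting monomials for $f$ expresses each $B^N_\alpha$ as a combination of the
operators $B(y^Nf,\cdot)$ with polynomial coefficients.

We first show that $y$ is a unit of the stalk $\ca_q$ at some point $q$ with
$y(q)=0$. Take $N=3k+1$. Every $B(y^Nf,\cdot)$ is divisible by $y^{2k+1}$. Not all
of them are divisible by $y^{N+1}$, since $B^N_{\alpha_0}=y^NB_{\alpha_0}$ is not.
So $\io$ commutes with an operator $P=y^\nu Q$, where $\nu\ge2k+1$ and $Q$ has
order at most $k$ and is not divisible by $y$.

Let $m\ge0$ be minimal such that $Q':=y^mQ\circ y^{-k-1}$ has smooth coefficients.
Then $m\le2k+1$. Also $m\ge1$, for otherwise $Q=Q'\circ y^{k+1}$ would be divisible
by $y$. By minimality $Q'$ is not divisible by $y$, so there are a smooth section
$e$ and a point $q$ with $y(q)=0$ and $(Q'e)(q)\ne0$. Choose a distribution $w$
with $y^{k+1}w=e$. Then $Pw=y^{\nu-m}Q'e$ is smooth, and so
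\[
y^{\nu-m}Q'e=\io(Pw)=y^\nu Q\,\io(w).
\]
Taking a component which is nonzero for $Q'e$ at $q$, we get
$y^j\in y^{j+1}\ca_q$ with $j=\nu-m$. Applying $\pa_y^j$ gives $j!\in y\ca_q$, so
$y$ is a unit.

Now let $v$ be supported at $q$. For large $N$ we have $B(y^Nf,v)=0$ for all $f$.
Hence $B(y^Nf,\io v)=0$ for all $f$, and therefore $B^N_\alpha\io(v)=0$ for all
$\alpha$. Since $y$ is a unit, descending induction on $|\alpha|$ in \eqref{BN}
gives $B_\alpha\io(v)=0$ near $q$. Thus $\io(B(f,v))=0$, so $B(f,v)=0$ for all $f$,
and in particular $B_{\alpha_0}v=0$.

As this holds for all $v$ supported at $q$, the transpose of $B_{\alpha_0}$ maps
every smooth section to one which is flat at $q$. Its coefficients, and hence
those of $B_{\alpha_0}$, are then flat at $q$. This is a contradiction.
\end{proof}

For example, $B(f,v)=\Lie_{fX}v$ shows that the operators $\Lie_X$ cannot all
commute with $\io$. So the distinction between $\Lh_X$ and $\Lie_X$ is unavoidable.

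\begin{theorem}\label{nogo}
Suppose that for every local vector field $X$ there is a Lie derivative $\Lh_X$
commuting with $\io$.
\begin{itemize}
\item[(i)] Every differential operator commuting with $\io$ is natural.
\item[(ii)] Let $\pi:M\to M'$ be a submersion with $0<\dim M'<\dim M$. Then there is
a locally defined distributional one-form $w$ on $M'$ such that $\io(\pi^*w)$ does
not annihilate the vertical vector fields. In particular, $\io(\pi^*w)$ is not the
pullback of a generalized one-form on $M'$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $P$ commute with $\io$. By \eqref{bracket},
$\io\circ[\Lie_X,P]=[\Lh_X,P]\circ\io=[\Lie_X,P]\circ\io$ for all $X$. Proposition
\ref{bidiff}, applied locally to $B(f,\cdot)=[\Lie_{fX},P]$, gives $[\Lie_X,P]=0$.

(ii) Choose coordinates $x,y,z_1,\dots,z_{n-2}$ centered at a point, with $\pa_x$
vertical and $y$ pulled back from $M'$. The forms $\alpha=dH(y)$ and
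$\beta=d\log|y|$ are pullbacks. Suppose that
$\io(\alpha)\cdot\pa_x=\io(\beta)\cdot\pa_x=0$. For $X=xy\pa_y$ we have
$\Lie_X\alpha=0$, $\Lie_X\beta=dx$ and $[X,\pa_x]=-y\pa_y$. Applying $\Lh_X$ to the
two equations yields
\[
y\,\io(\alpha)\cdot\pa_y=0,\qquad y\,\io(\beta)\cdot\pa_y=1 .
\]
Hence $y$ is a unit and $\io(\alpha)\cdot\pa_y=0$. The choice $X=x\pa_{z_i}$ gives
$\io(\alpha)\cdot\pa_{z_i}=0$ in the same way. So $\io(\alpha)=0$, a contradiction.
\end{proof}

\section{Previewing the construction}\label{preview}

Theorem \ref{nogo} leaves the natural operators as the only candidates. In
\cite{GKSV} a tensor distribution is smoothed by a scalar kernel and a transport
operator. These are chosen independently, and nothing ties the smoothing of a
function to that of its differential. We use instead averages
\[
v\mapsto\int\rho_\eps(t)\,s_t^*v\,dt
\]
over families of local diffeomorphisms $s_t$. A natural operator commutes with each
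$s_t^*$, hence with the average. The average is smooth if the points $s_t(x)$ fill
a neighborhood of $x$, which is where transitivity enters.

No such average is distinguished. We therefore let generalized functions depend on
all regularizations with the required properties, defined on arbitrary open sets.
In this way regularizations never have to be glued with cut-off functions, which
would destroy the commutation relations.

\section{Kinematics}\label{kin}

From now on $\fg$ is transitive. For a family $\Phi$ of morphisms
$\Dp(E)\to\cs(E)$ we write $\ad_X\Phi:=\Lie_X\Phi-\Phi\Lie_X$.

\begin{definition}\label{reg}
A \emph{regularization} over an open set $U$ is a family $\Phi$ of linear sheaf
morphisms $\Dp(E)|_U\to\cs(E)|_U$, one for each $E$, such that:
\begin{itemize}
\item[(R1)] $\Phi t=t$ for smooth $t$;
\item[(R2)] $P\Phi=\Phi P$ for every $\fg$-invariant operator $P$ on an open subset
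of $U$;
\item[(R3)] $\Phi v\to v$ in $\Dp$ for every $v$;
\item[(R4)] if $v$ is continuous, then $\Phi v\to v$ and
$(\ad_{X_1}\cdots\ad_{X_k}\Phi)v\to0$ locally uniformly, for all $k\ge1$ and all
local sections $X_i$ of $\fg$.
\end{itemize}
\end{definition}

If $X\in\fg(U)$, then $\ad_X\Phi$ annihilates smooth sections, commutes with
invariant operators, and satisfies $(\ad_X\Phi)v\to0$ in $\Dp$. Together with (R4)
this shows that
\begin{equation}\label{perturb}
\Phi+\eps^j\ad_X\Phi\quad\text{is a regularization for every }j\ge1 .
\end{equation}

\begin{definition}
The \emph{basic space} $\mathcal F(U)$ consists of all maps $R$ which assign to each
regularization $\Phi$ over each open set $V\subseteq U$ an element
$R(\Phi)\in\cs(V)$, compatibly with restriction.
\end{definition}

Since $\cs$ is a sheaf, so is $\mathcal F$. It is a differential algebra with
$(RS)(\Phi)=R(\Phi)S(\Phi)$ and $(YR)(\Phi)=Y(R(\Phi))$. The sections of
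$\mathcal F(E)$ are the corresponding maps with values in $\cs(E)$, and we define
\[
\io(v)(\Phi):=\Phi v .
\]

A \emph{linear element} is a section $\ell=Q\io(v)$ of $\mathcal F$, where $Q$ is a
differential operator with scalar values. A net $F_\eps\in\Cinf(U\times\R^m)$ is
\emph{tempered} if for each compact $K\subseteq U$ and each derivative $\pa^\alpha$
there is an $N$ with
\[
\sup_{x\in K,\ z\in\R^m}(1+|z|)^{-N}|\pa^\alpha F_\eps(x,z)|=O(\eps^{-N}).
\]
For linear elements $\ell_1,\dots,\ell_m$, let $F(\ell)(\Phi)$ be the class of the
net $F_\eps(x,\ell_1(\Phi)_\eps(x),\dots,\ell_m(\Phi)_\eps(x))$. By the chain rule
and the mean value theorem, this net is moderate and its class is independent of
the representatives.

\begin{definition}
$\cg=\cg_\fg$ is the subsheaf of $\mathcal F$ whose sections are locally of the form
$F(\ell)$ with $F$ tempered.
\end{definition}

The sheaf $\cg$ contains $\cs$ and is closed under sums and products. It is also
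closed under vector fields, since
\begin{equation}\label{chain}
Y\,F(\ell)=(YF)(\ell)+\sum_i(\pa_{z_i}F)(\ell)\,Y\ell_i .
\end{equation}
So $\cg$ is a differential algebra. The components of $\io(v)$ are linear elements,
hence $\io(v)\in\cg(E)$.

\begin{proposition}\label{lie}
Each local section $X$ of $\fg$ induces a Lie derivative $\Lh_X$ on $\cg$ which
commutes with $\io$. Moreover, $[\Lh_X,\Lh_Y]=\Lh_{[X,Y]}$.
\end{proposition}
\begin{proof}
For $\ell_i=Q_i\io(v_i)$ we set
\begin{equation}\label{VX}
V_XF(\ell):=\sum_i(\pa_{z_i}F)(\ell)\;Q_i\bigl(\io(\Lie_Xv_i)-\Lie_X\io(v_i)\bigr).
\end{equation}
The right hand side belongs to $\cg$. The difference of two representations of an
element is a representation of $0$. So to see that $V_X$ is well defined, it
suffices to show that \eqref{VX} vanishes if $F(\ell)=0$.

Fix a regularization $\Phi$, and let the nets $u_\eps$ and $w_\eps$ represent
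$(Q_i\Phi v_i)_i$ and $(Q_i(\ad_X\Phi)v_i)_i$. By \eqref{perturb}, both
$F_\eps(x,u_\eps)$ and $F_\eps(x,u_\eps+\eps^jw_\eps)$ are negligible. On each
compact set, Taylor's formula therefore gives
\[
\eps^j\,\pa_zF_\eps(x,u_\eps)\,w_\eps=O(\eps^{2j-N})
\]
with $N$ independent of $j$. As $j$ is arbitrary, the moderate net
$\pa_zF_\eps(x,u_\eps)w_\eps$ is negligible. Up to sign, it represents the value of
\eqref{VX} at $\Phi$.

By \eqref{VX}, $V_X$ is a derivation vanishing on $\Cinf$. It commutes with vector
fields on linear elements, and by \eqref{chain} on all of $\cg$. Thus
$\Lh_X:=\Lie_X+V_X\otimes\mathrm{id}$ is a Lie derivative, and \eqref{VX} gives
$\Lh_X\io(v)=\io(\Lie_Xv)$.

On linear elements we have
$\Lh_X(Q\io(v))=[\Lie_X,Q]\io(v)+Q\io(\Lie_Xv)$, so the bracket relation holds there
by the Jacobi identity. It extends to $\cg$ because $\Lh_X$ obeys the chain rule
\eqref{chain} and the second derivatives of $F$ cancel in the commutator.
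\end{proof}

Finally, let $\mu:M'\to M$ be a local diffeomorphism and $\fg'=\mu^*\fg$. On open sets
where $\mu$ is injective, $\Phi\mapsto\mu_*\Phi\mu^*$ is a bijection between
regularizations for $\fg'$ and for $\fg$. We set
\[
(\hat\mu^*R)(\Phi):=\mu^*\bigl(R(\mu_*\Phi\mu^*)\bigr).
\]
This is functorial in $\mu$, preserves products, and maps $Q\io(v)$ to
$(\mu^*Q)\,\io(\mu^*v)$. Hence it maps $\cg_\fg$ to $\cg_{\fg'}$ and commutes with
$\io$. By \eqref{chain} and \eqref{VX} it intertwines the differential operators and
the Lie derivatives.

\section{Dynamics}\label{dyn}

It remains to show that regularizations exist, which will give the injectivity of
$\io$.

\begin{proposition}\label{exist}
If $X_1,\dots,X_N\in\fg(U)$ span every tangent space of $U$, then there is a
regularization over $U$.
\end{proposition}
\begin{proof}
Put $s_t:=\Fl^{X_1}_{t_1}\circ\dots\circ\Fl^{X_N}_{t_N}$. For a Schwartz function
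$\psi$ on $\R^N$ write $\psi_\eps(t)=\eps^{-N}\psi(t/\eps)$. Choose a real Schwartz
function $\rho$ whose Fourier transform equals $1$ near $0$, so that $\int\rho=1$ and
all higher moments vanish.

Let $V\subseteq U$ be open, and let $W$ be a small relatively compact open subset of a
chart in $V$. Choose a cube $B\subseteq\R^N$ around $0$ so small that, for
$x\in\overline W$ and $t\in B$, the broken flow line from $x$ to $s_t(x)$ stays in this
chart and $t\mapsto s_t(x)$ is a submersion. For $v\in\Dp(V,E)$ we have, in components,
\[
\tilde v(x,t):=(s_t^*v)(x)=A(x,t)\,v(s_t(x)),
\]
with $A$ smooth and invertible. This distribution on $W\times B$ is smooth in $t$ with
values in $\Dp(W)$. By the submersion property it is also smooth in $x$ with values in
$\Dp(B)$. So for each $\alpha$ there are $C,l$ such that
\begin{equation}\label{est}
|\langle\pa_x^\alpha\tilde v(x,\cdot),\varphi\rangle|\le C\|\varphi\|_{\mathcal C^l}
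\end{equation}
when $x$ and the support of $\varphi$ stay in fixed compact sets. The submersion property
also gives smooth functions $b_{ik}$ with
$\pa_{x_i}s=\sum_kb_{ik}\pa_{t_k}s$. Hence there are smooth matrices $c_i$, independent
of $v$, such that
\begin{equation}\label{trade}
\pa_{x_i}\tilde v=\sum_kb_{ik}\,\pa_{t_k}\tilde v+c_i\tilde v .
\end{equation}

Take $\chi\in\mathcal D(B)$ equal to $1$ near $0$, and define on $W$
\begin{equation}\label{Phi}
\Phi_\eps v:=\int\chi(t)\rho_\eps(t)\,s_t^*v\,dt .
\end{equation}
By \eqref{est} this is a moderate net of smooth sections. Since $\rho_\eps$ is negligible
away from $0$, its class does not depend on $\chi$ or $B$. These classes therefore define
a sheaf morphism $\Phi$.

For smooth $h(x,t)$, Taylor's formula and the moment conditions show that
$\int\chi\rho_\eps h\,dt-h(x,0)$ is negligible. Taking $h=\tilde v$ for smooth $v$ gives
(R1). Taking $h=\langle s_t^*v,\varphi\rangle$ for a test section $\varphi$ gives (R3). An
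invariant operator on $V$ commutes with the flows of the $X_i$, hence with $s_t^*$ on $W$.
This gives (R2).

To prove (R4), a version of Friedrichs' lemma, consider finite sums of operators
\[
T_\eps v=\int\psi_\eps(t)\,a(x,t)\,\tilde v(x,t)\,dt ,
\]
where $\psi$ is a Schwartz function and $a$ is a smooth endomorphism of $E$ vanishing for
$t\notin\operatorname{supp}\chi$. They are bounded for locally uniform convergence,
uniformly in $\eps$. For any vector field $X$,
\[
[\Lie_X,T_\eps]v=\int\psi_\eps\bigl((\Lie_Xa)\tilde v+a\,\Lie_{X-s_t^*X}\tilde v\bigr)dt .
\]
The first order operator $\Lie_{X-s_t^*X}$ vanishes at $t=0$, so it equals $\sum_jt_jD_j$
with smooth first order operators $D_j$. Use \eqref{trade} to replace the $x$-derivatives
by $t$-derivatives, and integrate by parts. Because
$\pa_{t_k}(t_j\psi_\eps)=(\pa_{t_k}(t_j\psi))_\eps$, the result is again a finite sum of
operators of the above form.

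Thus $\Phi_\eps$ and all its iterated commutators are uniformly bounded on continuous
sections. The limits in (R4) hold for smooth sections by (R1), and for continuous ones by
density.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\fg$ be a transitive sheaf of Lie algebras of vector fields on $M$. Then $\cg_\fg$ is
a fine sheaf of differential algebras, and $\io:\Dp(E)\to\cg_\fg(E)$ is an embedding. In
particular, the smooth tensor fields form a subalgebra of $\bigoplus_{r,s}\cg_\fg(T^r_s)$.
The embedding commutes with
\begin{itemize}
\item[(i)] the Lie derivatives $\Lh_X$ along all local sections $X$ of $\fg$;
\item[(ii)] pullback along all local diffeomorphisms respecting $\fg$;
\item[(iii)] all $\fg$-invariant differential operators.
\end{itemize}
For $\fg=\fX$ the algebra and the embedding depend on $M$ alone, and a differential operator
commutes with $\io$ if and only if it is natural.
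\end{theorem}
\begin{proof}
Every sheaf of $\Cinf$-modules is fine. By transitivity and Proposition \ref{exist}, each
point has a neighborhood carrying a regularization $\Phi$. If $\io(v)=0$ then $\Phi v=0$, so
$v=0$ there by (R3). Condition (R1) gives $\io(t)=t$ for smooth $t$. Items (i) and (ii) were
proved in Section \ref{kin}, and (iii) is (R2). The last assertion follows from (iii) and
Theorem \ref{nogo}\,(i).
\end{proof}

For $\fg=\fX$ we obtain in particular the commutative diagram
\[
\begin{CD}
\Dp(\Lambda^0)@>d>>\Dp(\Lambda^1)@>d>>\cdots@>d>>\Dp(\Lambda^n)\\
@V\io VV @V\io VV @. @V\io VV\\
\cg(\Lambda^0)@>d>>\cg(\Lambda^1)@>d>>\cdots@>d>>\cg(\Lambda^n)
\end{CD}
\]
whose lower row is a differential graded algebra. Other choices of $\fg$ give embeddings
commuting with $\pa$ and $\bar\pa$ on a complex manifold, or with raising and lowering indices
by a symplectic form. Some transitivity is needed: by Lemma \ref{schwartz}, (iii) is impossible
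if $\fg$ annihilates a function with nonzero differential on some open set.

Products of closed currents now satisfy exact identities.

\begin{corollary}
For $\fg=\fX$, the embedding of currents induces an injective ring homomorphism from
$H^*_{\mathrm{dR}}(M)$ into the cohomology of generalized forms. Thus, for closed currents
$\alpha$ and $\beta$, the form $\io(\alpha)\wedge\io(\beta)$ is closed and represents the cup
product of their classes.
\end{corollary}
\begin{proof}
By de Rham's theorem, $\alpha=\alpha_0+d\gamma$ with $\alpha_0$ smooth and closed (\cite{dR}).
So $\io(\alpha)=\alpha_0+d\io(\gamma)$, and likewise for $\beta$. The Leibniz rule gives
multiplicativity.

Finitely many global vector fields span $TM$, so there is a regularization $\Phi$ over $M$. If
$\alpha_0=dR$, then $\alpha_0-d(R(\Phi)_\eps)$ is negligible. Hence all periods of $\alpha_0$
vanish, and $\alpha_0$ is exact.
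\end{proof}

\section{Association}\label{ass}

The operations which cannot commute with $\io$ are recovered in a weaker sense. We write
$R\approx v$ if $R(\Phi)\to v$ in $\Dp$ for every regularization $\Phi$. By Proposition
\ref{exist}, $R$ determines $v$.

\begin{proposition}\
\begin{itemize}
\item[(i)] $P\io(v)\approx Pv$ for every differential operator $P$. This includes $\Lie_X$,
smooth covariant derivatives and multiplication by smooth tensor fields.
\item[(ii)] If $v$ is of class $\mathcal C^k$, then $\io(v)(\Phi)\to v$ in $\mathcal C^k$. In
particular, $\io(v)\otimes\io(w)\approx v\otimes w$ for continuous $v$ and $w$.
\item[(iii)] If $g$ is a continuous semi-Riemannian metric, then $\io(g)$ is symmetric and
invertible, so it has a Levi-Civita connection and a curvature tensor in $\cg$. If $g$ is
$\mathcal C^2$, this curvature is associated with that of $g$.
\end{itemize}
\end{proposition}
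\begin{proof}
(i) follows from (R3).

(ii) For $j\le k$ and $X_i\in\fg$, the difference
$\Lie_{X_1}\cdots\Lie_{X_j}\Phi v-\Phi\Lie_{X_1}\cdots\Lie_{X_j}v$ is a sum of iterated commutators
of $\Phi$ applied to continuous sections. Now use (R4) and transitivity.

(iii) Symmetry holds because $\io$ commutes with permutations. In a small chart,
$|\det g|\ge2c>0$. Choose a smooth function $h$, bounded with all its derivatives, such that
$h(z)=1/z$ for $|z|\ge c$. Then $h(\det\io(g))$ lies in $\cg$, and by (R4) it is inverse to
$\det\io(g)$. The last claim follows from (ii).
\end{proof}

\section{Geometric structures}\label{geom}

By Theorem \ref{nogo}, an embedding which commutes with a covariant derivative on vector fields
cannot commute with all Lie derivatives. We now drop all invariance requirements and ask for which
geometries exact commutation is possible.

\begin{definition}
A \emph{geometric structure} $\sigma$ is a finite family of smooth tensor fields and linear
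connections. A \emph{concomitant} is a differential operator $P_\sigma:E\to F$, defined for all
structures of the given type, with two properties. Its coefficients in any chart are universal
polynomials in the components of $\sigma$ and their derivatives, and
$\mu^*P_\sigma=P_{\mu^*\sigma}\mu^*$ for all local diffeomorphisms $\mu$.

We call $\sigma$ \emph{formally homogeneous} if for every $p\in M$ and $\xi\in T_pM$ there is a
vector field $X$ with $X(p)=\xi$ such that $\Lie_X\sigma$ is flat at $p$. We call it
\emph{locally homogeneous} if one can always achieve $\Lie_X\sigma=0$ near $p$.
\end{definition}

A metric is regarded as the structure consisting of $g$, $g^{-1}$ and the Levi-Civita connection.
If $\sigma$ is locally homogeneous, the sheaf $\fg$ of vector fields preserving it is transitive,
and the concomitants are $\fg$-invariant. So Theorem \ref{main} applies.

\begin{theorem}\label{char}
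For every geometric structure $\sigma$ the following are equivalent:
\begin{itemize}
\item[(i)] There is an embedding into a differential algebra which commutes with all concomitants
of $\sigma$.
\item[(ii)] $\sigma$ is formally homogeneous.
\end{itemize}
If $\sigma$ consists of one connection $\nabla$ and tensor fields $t_1,\dots,t_m$, they are also
equivalent to:
\begin{itemize}
\item[(iii)] There is an embedding of tensor distributions which commutes with $\nabla$, with the
index operations, and with tensor multiplication by the torsion, the curvature and the $t_i$.
\end{itemize}
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i) is proved in the appendix, and (i)$\Rightarrow$(iii) is clear.

(i)$\Rightarrow$(ii): Fix a chart centered at $p$, a vector $\xi\in\R^n$ and an integer $k$. Let $W$
be the vector space of $k$-jets at $0$ of structures of the given type. The group $G=G_n^{k+2}$ acts
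on $W$ rationally by affine maps. Let $J(x)\in W$ be the $k$-jet of $\sigma(x+\cdot)$, and let $I$ be
the ideal of polynomials vanishing on the orbit $G\cdot J(0)$.

Choose $d$ so large that the space $I_d$ of elements of $I$ of degree at most $d$ generates $I$.
Then $I_d$ is a finite-dimensional rational $G$-module, and evaluation $W\to I_d^*$ is an
equivariant polynomial map. It assigns to $\sigma$ a section $\kappa$ of the natural bundle $E$ with
fiber $I_d^*$, whose components in the chart are the functions $h\circ J$, $h\in I_d$. The two
operators of Lemma \ref{schwartz} are concomitants, and $\kappa(p)=0$. Hence
\begin{equation}\label{tangent}
dh_{J(0)}\bigl(\pa_\xi J(0)\bigr)=0\qquad\text{for all }h\in I .
\end{equation}

Since $G$ is Zariski dense in its complexification, $I\otimes\mathbb C$ is the ideal of the complex
orbit. That orbit is smooth and open in its closure (\cite[I.1.8]{Borel}). So \eqref{tangent} says
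that $\pa_\xi J(0)$ is tangent to the complex orbit. Taking real parts, it is tangent to the real one.
This means that $j^k_p\Lie_\xi\sigma=j^k_p\Lie_Y\sigma$ for some vector field $Y$ with $Y(p)=0$. Thus
$X=\xi-Y$ satisfies $X(p)=\xi$ and $j^k_p\Lie_X\sigma=0$.

The $(k+2)$-jets of such fields $X$ form a nonempty finite-dimensional affine space $A_k$. For fixed
$k$ the images of $A_l$ in $A_k$ stabilize as $l\to\infty$, so the projective limit of the $A_k$ is
nonempty. By Borel's lemma, an element of this limit is the Taylor series of a vector field as required.

(iii)$\Rightarrow$(ii): Let $\mathcal K$ be the set of smooth tensor fields $\tau$ such that
$v\mapsto\tau\otimes v$ commutes with $\io$ on all tensor bundles. It is closed under linear combinations,
tensor products and index operations. By the Leibniz rule it is also closed under $\nabla$.

We use the classical reduction theorem (\cite[\S28]{KMS}, applied to the symmetric part of $\nabla$). It
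says that the jets of $\sigma$ at the center of normal coordinates are universal $GL_n$-equivariant
polynomials in the torsion, the curvature, the $t_i$ and their covariant derivatives. Normal coordinates
reduce the structure group of the above bundle $E$ to $GL_n$, and every rational $GL_n$-module embeds in
a sum of tensor modules. So $\kappa$ becomes a finite family of tensor fields, each an equivariant
polynomial in the tensors just listed. By the first fundamental theorem of invariant theory, such
polynomials are obtained by linear combinations, tensor products and index operations. Hence these fields
lie in $\mathcal K$. Applying Lemma \ref{schwartz} to each of them gives \eqref{tangent}, and we conclude
as before.
\end{proof}

\begin{corollary}\label{metric}
Let $\sigma$ be a Riemannian metric, a real analytic semi-Riemannian metric, or a real analytic connection.
Then an embedding as in Theorem \ref{char}\,(iii) exists if and only if $\sigma$ is locally homogeneous. In
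that case Theorem \ref{main} provides a canonical one, which also commutes with the Lie derivatives along
all infinitesimal symmetries of $\sigma$.
\end{corollary}
\begin{proof}
Only the necessity remains to be shown. In the Riemannian case, Lemma \ref{schwartz} applied to $f-f(p)$
shows that every scalar polynomial invariant $f$ of the curvature and its covariant derivatives is locally
constant. By the theorem of Pr\"ufer, Tricerri and Vanhecke, such a metric is locally homogeneous, so that
its local Killing fields are transitive (\cite{PTV}; see also \cite{CO}).

In the analytic case we use the extension of formal symmetries, which goes back to Nomizu (\cite{Nom}). Let
$\Lie_X\sigma$ be flat at $p$, and let $q$ be a frame at $p$. For any frame $q'$, let $N^k(q')$ be the
$k$-jet at $0$ of $\exp_{q'}^*\sigma$. Then $N^k(T\Fl^X_\tau q)$ is a smooth function of a finite jet of
$(\Fl^X_\tau)^*\sigma$ at $p$, so its derivative at $\tau=0$ vanishes. Choose an analytic curve of frames
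$q(\tau)$ with the same initial point and velocity as $T\Fl^X_\tau q$. The vector field
$Y=\pa_\tau|_0\exp_{q(\tau)}\circ\exp_q^{-1}$ is analytic, $Y(p)=X(p)$, and $\Lie_Y\sigma$ is flat at $p$.
Hence $\Lie_Y\sigma=0$ near $p$.
\end{proof}

\begin{example}
(i) Corollary \ref{metric} gives such an embedding on Minkowski, de Sitter and G\"odel space. There is none
for the plane wave $2\,du\,dv+h(u)(x^2-y^2)\,du^2+dx^2+dy^2$ if $h$ has a simple zero, although all its
scalar curvature invariants vanish. Indeed, the curvature then has a zero of first order, which Lemma
\ref{schwartz} excludes.

(ii) For smooth connections, formal homogeneity is strictly weaker than local homogeneity. On
$\{y>0\}\subseteq\R^3$, let the only nonzero Christoffel symbol be $\Gamma^z_{zz}=e^{-y/x}$ for $x>0$,
extended by $0$ to $x\le0$. On $x>0$ this connection is preserved by $\pa_z$, $x\pa_x+y\pa_y$ and
$x\pa_y+z\pa_z$. At all other points it has the jet of the standard connection. So it is formally
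homogeneous. It is not locally homogeneous at $x=0$, since its curvature is nonzero exactly for $x>0$.

(iii) Multiplication by the torsion cannot be omitted from Theorem \ref{char}\,(iii). On
$\{x>0\}\subseteq\R^2$, declare the frame $\pa_x$, $x\pa_y-y\pa_x$ to be orthonormal and parallel. Convolve
the frame components with a radial mollifier $\chi\rho_\eps$. This gives an embedding into $\cs$ which commutes
with $\nabla$, the index operations, and multiplication by $g$ and $g^{-1}$, and the curvature is zero. But the
squared norm of the torsion is a nonzero multiple of $(1+y^2)/x^2$, so the structure is not formally
homogeneous.
\end{example}

We do not know whether, for Levi-Civita connections, multiplication by the curvature can be omitted from Theorem
\ref{char}\,(iii). The following partial result shows that it can for surfaces. It also rules out the
Schwarzschild metric without that hypothesis.

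\begin{proposition}\label{partial}
Suppose that an embedding of tensor distributions commutes with the Levi-Civita connection of a semi-Riemannian
metric $g$, with the index operations, and with multiplication by $g$ and $g^{-1}$. Then the scalar curvature is
locally constant. If $g$ is Ricci flat, then $R_{abcd}R^{abcd}$ is locally constant.
\end{proposition}
\begin{proof}
Contracting the Ricci identity on vector fields shows that the Ricci endomorphism commutes with $\io$. If $g$ is
Ricci flat, then $w^{ab}\mapsto(\nabla_a\nabla_c-\nabla_c\nabla_a)w^{ab}$ is a nonzero multiple of the curvature
operator on bivectors. So it suffices to show that a bundle endomorphism $\phi$ commuting with $\io$ has a locally
constant characteristic polynomial.

We complexify. On a dense open set, the eigenvalues of $\phi$ are smooth and have locally constant algebraic and
geometric multiplicities. Suppose that one of them, $\lambda$, is not locally constant. Choose a point $p$ near
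which $d\lambda$ has constant nonzero real rank, and put $c=\lambda(p)$ and $f=\lambda-c$. In suitable coordinates,
$f$ is either $x_1+ix_2$ or the product of $x_1$ and a function without zeros. So $f^ru=1$ has a distributional
solution $u$, where $r$ is the rank of the bundle.

Let $e$ be a smooth eigenvector for $\lambda$ with $e(p)\ne0$, and let $\Pi$ be the spectral projection for
$\lambda$. Then $\Pi(\phi-c)^r\io(ue)=e$. Since $\Pi(\phi-c)^r$ is divisible by $f$, the function $f$ is a unit of
the complexified stalk at $p$. Hence so is $\det(\phi-c)$. But $(\phi-c)\,\io(\delta_pe)=0$, so
$\io(\delta_pe)=0$, a contradiction.
\end{proof}

\appendix
\section{Embeddings for formally homogeneous structures}

Here we prove (ii)$\Rightarrow$(i) of Theorem \ref{char}. The algebra used for this purpose is auxiliary, and we
claim neither naturality nor association properties for it.

For each $p\in M$ choose vector fields $X_1,\dots,X_n$ which form a basis at $p$ and for which $\Lie_{X_i}\sigma$ is
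flat at $p$. Define $\Phi^p$ near $p$ by \eqref{Phi}. Invariance was used in Proposition \ref{exist} only for (R2), so
$\Phi^p$ is a sheaf morphism satisfying (R1).

Let $\mathcal I_p$ consist of the germs $u\in\cs_p$ such that
\[
\sup_{|x-p|\le\eps^a}|\pa^\alpha u_\eps(x)|=O(\eps^m)\qquad\text{for all }a>0,\ \alpha,\ m .
\]
This is an ideal which is stable under vector fields. Therefore
\[
\ca(U):=\prod_{p\in U}\cs_p/\mathcal I_p
\]
is a differential algebra. The map $\io(v):=(\Phi^pv\bmod\mathcal I_p)_p$ is a linear sheaf morphism which is the
identity on smooth sections.

\begin{lemma}
Every concomitant $P_\sigma$ commutes with $\io$.
\end{lemma}
\begin{proof}
We have
\[
(\Fl^{X_i}_\tau)^*\sigma-\sigma=\int_0^\tau(\Fl^{X_i}_r)^*\Lie_{X_i}\sigma\,dr .
\]
By telescoping, $s_t^*\sigma-\sigma=O((|x-p|+|t|)^L)$ for all $L$. So the coefficients $c_\beta(x,t)$ of the operator
$P_{s_t^*\sigma}-P_\sigma$ are flat at $(p,0)$. Moreover,
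\[
\Phi^p_\eps P_\sigma v-P_\sigma\Phi^p_\eps v
=\sum_\beta\int\chi(t)\rho_\eps(t)\,c_\beta(x,t)\,\pa_x^\beta\tilde v(x,t)\,dt .
\]
For $|x-p|\le\eps^a$ and every $L$, each derivative of $\chi\rho_\eps c_\beta$ of order $l$ is bounded by a constant
times
\[
\eps^{-n-l}(1+|t|/\eps)^{-L}(\eps^a+|t|)^L\le\eps^{-n-l}(\eps^a+\eps)^L .
\]
By \eqref{est}, the components of the commutator lie in $\mathcal I_p$.
\end{proof}

\begin{lemma}
$\io$ is injective.
\end{lemma}
\begin{proof}
Let $\langle v,\varphi_0\rangle\ne0$ for a test section $\varphi_0$ supported in a chart. Choose
$\theta\in\mathcal D(\R^n)$ with $0\le\theta\le1$ and $\sum_{\nu\in\mathbb Z^n}\theta(\cdot-\nu)=1$. Define inductively
$\varphi_j(x)=\varphi_{j-1}(x)\,\theta(2^jx-\nu_j)$, choosing $\nu_j$ so as to maximize $|\langle v,\varphi_j\rangle|$.
At each step the number of $\nu$ giving a nonzero product is at most some fixed $C$. Hence
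\begin{equation}\label{lower}
|\langle v,\varphi_j\rangle|\ge C^{-j}|\langle v,\varphi_0\rangle| .
\end{equation}
The supports of the $\varphi_j$ are nested and have diameter $O(2^{-j})$, so they shrink to a point $p$. By the Leibniz
rule, $\|\varphi_j\|_{\mathcal C^l}=O((1+2+\dots+2^j)^l)=O(2^{jl})$ for every $l$.

Let $v$ have order $l$ near $p$. The function $t\mapsto\langle s_t^*v,\varphi_j\rangle$ and its gradient are
$O(2^{j(l+1)})$. Therefore, uniformly in $\eps$ and in large $j$,
\[
\langle\Phi^p_\eps v-v,\varphi_j\rangle=O(\eps\,2^{j(l+1)}).
\]
Choose $b$ with $2^{b-l-1}>C$, and put $\eps=2^{-jb}$ and $a=1/(2b)$. For large $j$, the support of $\varphi_j$ lies in
the ball $|x-p|\le\eps^a$. If $\io(v)=0$, it follows that $\langle\Phi^p_\eps v,\varphi_j\rangle=O(\eps)$. Hence
$\langle v,\varphi_j\rangle=O(2^{-j(b-l-1)})$, which contradicts \eqref{lower}.
\end{proof}

This completes the proof of Theorem \ref{char}.

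\end{document}
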